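\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf E\,}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{\bf On the Asymptotic Spectrum of Jacobian Matrices at Equilibria of Large Random Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Jacobian matrices at equilibria of systems with random interactions. They have the form $D+BX$, where $X$ is an $n\times n$ i.i.d.\ or elliptic random matrix and the diagonal matrices $D,B$ depend, through the equilibrium, on all entries of $X$. We prove that the empirical eigenvalue distribution is asymptotically the Brown measure that would arise if $D$ and $B$ were independent of $X$. For entries with four moments, possibly discrete, this covers the globally stable equilibrium of the Lotka--Volterra equations. For entries with bounded densities it holds at every interaction strength, simultaneously for all equilibria of bounded mean square, in Lotka--Volterra systems and in recurrent neural networks. For uncorrelated interactions it follows that every such equilibrium violating May's bound has order $n$ unstable directions.
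\end{abstract}

\section{Introduction}

Let $\xi,\xi'$ be real random variables with mean zero, variance one, finite fourth moments and correlation $\rho$. Let $(\xi_{jk},\xi_{kj})$, $1\le j<k\le n$, be independent copies of $(\xi,\xi')$. Let the $\xi_{jj}$ be i.i.d., independent of these pairs, with mean zero and finite, possibly zero, variance. Fix $a\in\R$ and define the matrix $X$ by
$$X_{jk}=\frac{\xi_{jk}}{\sqrt n}+\frac an .$$
We always assume the following.
\begin{itemize}
\item[(A)] For some $p\in(0,1)$, almost surely, the conditional laws of $\xi$ given $\xi'$ and of $\xi'$ given $\xi$ assign mass at most $1-p$ to every closed interval of length $2p$.
\end{itemize}
This is automatic for independent entries. It also holds for correlated Gaussians and correlated signs with $|\rho|<1$, and it implies $|\rho|<1$. Some statements need a stronger condition.
\begin{itemize}
\item[(D)] These conditional laws have densities bounded by a constant.
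\end{itemize}

For $\theta=(d,b)\in\R^n\times\R^n$ put $D=\diag(d)$, $B=\diag(b)$ and
$$M(\theta)=D+BX,\qquad \nu_\theta=\frac1n\sum_{i=1}^n\delta_{(d_i,b_i)} .$$
Let $\nu$ be a law on $\R^2$ with finite second moment. Take commuting self-adjoint operators $\mathsf d,\mathsf b$ with joint law $\nu$, and standard semicircular elements $\mathsf s_1,\mathsf s_2$, free from each other and from $(\mathsf d,\mathsf b)$. Denote by $\mathcal B_\nu$ the Brown measure \cite{HS} of
$$\mathsf d+\mathsf b\,\mathsf e,\qquad \mathsf e=\sqrt{\tfrac{1+\rho}2}\,\mathsf s_1+\mathrm i\sqrt{\tfrac{1-\rho}2}\,\mathsf s_2 .$$
This is the spectrum predicted for diagonals that are independent of $X$. Let $\mu_M$ be the empirical eigenvalue distribution of a matrix $M$. Using the bounded Lipschitz metric, put
$$\Delta_n(\theta)=\dist\big(\mu_{M(\theta)},\mathcal B_{\nu_\theta}\big).$$

Fix $\sigma>0$ and non-random vectors $r\in\R^n$ with $\|r\|^2=O(n)$. The Lotka--Volterra system is
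\begin{equation}\label{LV}
\dot x_i=x_iy_i,\qquad y=r-x+\sigma Xx .
\end{equation}
Its Jacobian at $x$ is $M(\theta(x))$ with $\theta(x)=(y-x,\sigma x)$. If $a\le0$ and $\sigma\sqrt{2(1+\rho)}<1$, then with probability tending to one there is an equilibrium $x^*$ attracting all positive initial conditions; see \cite{TA} and Section \ref{proofs}.

\begin{thm}\label{lv}
{\rm(i)} If $a\le0$ and $\sigma\sqrt{2(1+\rho)}<1$, then $\Delta_n(\theta(x^*))\to0$ in probability.

{\rm(ii)} Assume {\rm(D)}, and fix any $a$, $\sigma$ and $R$. Then $\sup_x\Delta_n(\theta(x))\to0$ in probability, where $x$ runs over all equilibria of \eqref{LV} with $\|x\|^2\le Rn$.
\end{thm}

There is a parallel statement for neural networks. Note that $D+XB$ and $D+BX$ have the same characteristic polynomial.

\begin{thm}\label{net}
Let $\varphi:\R\to\R$ and its derivative $\varphi'$ be Lipschitz, and apply them to vectors coordinatewise.

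{\rm(i)} Let $x^{t+1}=X\varphi(x^t)+r$, where $x^0$ is non-random and $\|x^0\|^2=O(n)$. For fixed $T$, the pair $\theta=(0,\varphi'(x^T))$, which describes the Jacobian of this map at $x^T$, satisfies $\Delta_n(\theta)\to0$ in probability.

{\rm(ii)} Assume {\rm(D)} and fix $R$. Put $\theta(x)=(-\mathbf 1,\varphi'(x))$. Then $\sup_x\Delta_n(\theta(x))\to0$ in probability, where $x$ runs over all equilibria of $\dot x=-x+X\varphi(x)+r$ with $\|x\|^2\le Rn$.
\end{thm}

Both theorems come from one principle: the diagonals may depend on $X$, provided that they depend on each row through a bounded number of real parameters. Fix $L\ge1$ and let
$$\Theta_n=\big\{(d,b):\ \|d\|^2\le Ln,\ \ |b_i|\le L(1+|d_i|)\text{ for all }i\big\}.$$

\begin{defn}\label{compl}
Random sets $\mathcal F_n\subset\Theta_n$ have \emph{complexity} $(K,h_n)$ if the following holds. For each $I\subset\{1,\dots,n\}$ with $1\le|I|\le n/2$ and each $\eta\in\{e^{-1},e^{-2},\dots,e^{-n}\}$ there is a list $\mathcal L(I,\eta)$ of at most
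$$e^{h_n}(n/\eta)^{K|I|}$$
points of $\R^{2n}$, measurable with respect to the rows of $X$ outside $I$. With probability tending to one, for all $I$ and $\eta$, every point of $\mathcal F_n$ is within Euclidean distance $\eta$ of $\mathcal L(I,\eta)$.
\end{defn}

\begin{thm}\label{main}
Let $\mathcal F_n$ have complexity $(K,h_n)$ with $K$ fixed. Assume either that $h_n=o(n)$, or that {\rm(D)} holds and $h_n=O(n\log n)$. Then
$$\sup_{\theta\in\mathcal F_n}\Delta_n(\theta)\to0\quad\text{in probability.}$$
\end{thm}

\begin{cor}\label{may}
Assume in addition that $\rho=0$. For every $\varepsilon>0$ there is $c>0$ such that, with probability tending to one, $M(\theta)$ has at least $cn$ eigenvalues with real part greater than $c$ for every $\theta\in\mathcal F_n$ satisfying
$$\frac1n\sum_{i=1}^n\frac{b_i^2}{d_i^2+\varepsilon^2}\ge1+\varepsilon .$$
\end{cor}

\begin{rem}
At an equilibrium of \eqref{LV} the last average equals $\sigma^2n^{-1}\sum_i x_i^2/(x_i^2+\varepsilon^2)$. This is $\sigma^2$ times a smoothed fraction of surviving species. Corollary \ref{may} is therefore the instability half of May's criterion, for the actual equilibria of the system.
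\end{rem}

\subsection{Discussion of results}

May \cite{May} modelled the Jacobian of a large ecosystem by a shifted random matrix. In an actual system the rows are weighted by the equilibrium, which is itself a function of the interactions. The survey \cite{Ak} points out this dependence as a difference between May's model and \eqref{LV}. Stone \cite{St} and Gibbs, Grilli, Rogers and Allesina \cite{GGRA} computed the spectrum with the abundances taken independent of the interactions; see also \cite{AFM} for neural networks. Theorem \ref{lv} shows that this assumption gives the correct eigenvalue distribution. Its proof also applies to the community matrix $\diag(x^*)(\sigma X-\mathrm{Id})$. That matrix thus has a non-random limiting spectrum whenever the empirical law of $x^*$ converges, as in the Gaussian setting of \cite{GHN}.

Bizeul and Najim \cite{BN} treated the Jacobian when $\sigma\to0$. Baron et al.\ \cite{BJRG} analysed the interaction matrix of the surviving species by methods of statistical physics. For Gaussian couplings, the Jacobian at a fixed point also enters Kac--Rice computations such as \cite{Stu}. We know of no earlier proof of Theorem \ref{lv} at fixed $\sigma$, even for Gaussian entries.

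Non-random deformations of i.i.d.\ and elliptic matrices are treated in \cite{TV,NO,AK}. In \cite{BCC} the $i$th diagonal entry depends on the $i$th row only, so the rows remain independent. For diagonals produced by a neural network, Pastur and Slavin \cite{PS} and Yang \cite{Ya} justified the independence assumption for singular values. Eigenvalues are far less stable: adding a suitable complex diagonal matrix gives any matrix any prescribed spectrum \cite{Fr}.

Our results concern the bulk of the spectrum. They say nothing about outliers, for which the dependence is expected to matter \cite{BJRG}. We also do not prove the statements about all equilibria without (D).

We use logarithmic potentials and treat the bulk, the moderately small and the smallest singular values of $M(\theta)-z$ separately, as in \cite{TV,GT}. The first two ranges can be controlled uniformly on $\Theta_n$ (Section \ref{bulk}). Section \ref{limits} describes the limit measures. The difficulty lies in the last range, because resampling one row of $X$ changes every row of $M(\theta)$. In Section \ref{small} we overcome it by considering many values of $z$ at once. Approximate eigenvectors for different $z$ are linearly independent. If the least singular value were too small at many points, a row would therefore have to satisfy many independent linear constraints. A bounded number of parameters cannot arrange this. We obtain one good point in every small square, and upper semicontinuity of potentials shows that this suffices (Section \ref{proofs}). Tracking small singular values while rows are exposed is also central in \cite{SSS}.

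We write ``w.h.p.'' for ``outside an event whose probability tends to zero'', and take $n$ large. Positive constants $c,C$ may vary between lines and may depend on the entry laws, $a$, $L$, $K$ and the compact set containing $z$. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_2$. The submatrix of $H$ with rows in $I$ is $H_I$, and $H_{IT}$ has in addition its columns in $T$. Finally, $N(H,t)$ is the largest dimension of a subspace on which $\|Hv\|\le t\|v\|$. For square $H$ this is the number of singular values not exceeding $t$.

\section{Auxiliary Results}

\subsection{Exposure of rows}

Call a random vector in $\R^n$ \emph{regular} if its coordinates are independent and each of them, with at most one exception, gives mass at most $1-p$ to every closed interval of length $2p$. By (A), the row $\sqrt nX_i$ is regular conditionally on any collection of other rows. The exceptional coordinate is the diagonal one. Under (D) the other coordinates have bounded conditional densities. The same statements hold for columns. Small ball estimates for regular vectors are proved in the Appendix.

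\subsection{Norms of submatrices}

\begin{lem}\label{norms}
{\rm(a)} W.h.p.\ $\|X\|\le C_0:=3+|a|$.

{\rm(b)} For each $\varepsilon>0$ there is $\delta>0$ such that w.h.p.\ $\|X_{TT}\|\le\varepsilon$ whenever $|T|\le\delta n$.

{\rm(c)} For each $\beta\in(0,1)$ there are $\kappa\in(0,\beta/2]$ and an integer $q_0\ge2$ such that w.h.p.
$$N(X_{GT},\kappa)<q_0,\qquad N((X^{\mathsf T})_{GT},\kappa)<q_0$$
for all disjoint $G,T$ with $|G|\ge\beta n/2$ and $|T|\le\kappa n$.
\end{lem}

\begin{proof}
For $a=0$, both $(X+X^{\mathsf T})/2$ and $\mathrm i(X-X^{\mathsf T})/2$ are Wigner matrices. By the Bai--Yin theorem \cite[Chapter 5]{BS} their norms tend to $\sqrt{2(1\pm\rho)}$. This gives (a).

For (b), the diagonal contributes $o(1)$ and the mean at most $|a|\delta$. Split the other entries into a bounded centred part and a centred remainder of small variance. As in (a), the remainder has norm at most $\varepsilon/2$ w.h.p. For the bounded part $X'$ and fixed real unit vectors, Hoeffding's inequality gives $\Pr\{|u^{\mathsf T}X'v|>\varepsilon/8\}\le2e^{-c(\varepsilon)n}$. A union bound over $T$ and over $1/4$-nets of the unit sphere of $\R^T$ proves (b) for small $\delta$.

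For (c), fix $G,T$ and an isometry $U:\C^{q_0}\to\C^T$. Expose the rows in $G$ successively. Lemma \ref{ball}(a) gives
$$\E\exp\{-n\|X_{GT}U\|_2^2/2\}\le e^{-c(q_0-1)|G|}.$$
With $\kappa_1^2=c\beta/4$ we get $\Pr\{\|X_{GT}U\|\le\kappa_1\}\le e^{-c\beta q_0n/8}$. The isometries have a $\kappa_1/(2C_0)$-net in operator norm of size at most $(C/\kappa_1)^{2q_0\kappa n}$. There are at most $3^n$ pairs $(G,T)$. It remains to take $q_0$ large and $\kappa\le\kappa_1/2$ small. The proof for $X^{\mathsf T}$ is the same.
\end{proof}

\begin{lem}\label{inv}
For each $A\ge1$ there is $\beta_0>0$ such that w.h.p.\ the following holds. If $Q$ is complex diagonal, $\|Q\|\le A$, and at most $\beta_0n$ of its entries exceed $\beta_0$ in modulus, then $\mathrm{Id}+QX$ and $\mathrm{Id}+QX^{\mathsf T}$ have inverses of norm at most $2(1+AC_0)$.
\end{lem}

\begin{proof}
If $T$ is the set of large entries, then $\|QXQ\|\le A^2\|X_{TT}\|+3AC_0\beta_0$. For small $\beta_0$, Lemma \ref{norms} thus gives $\|(QX)^2\|\le1/2$. Now use $(\mathrm{Id}+QX)^{-1}=(\mathrm{Id}-QX)(\mathrm{Id}-(QX)^2)^{-1}$, and argue likewise for $X^{\mathsf T}$.
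\end{proof}

\section{The Limit Distribution of Singular Values of $M(\theta)-z$}\label{bulk}

Let $\mathcal P$ be the set of laws on $\{|b|\le L(1+|d|)\}$ under which $d^2$ has mean at most $L$. It is weakly compact, and each of its elements is a limit of measures $\nu_{\theta_n}$ with $\theta_n\in\Theta_n$. Let $\mathcal S(\nu,z)$ be the law of $|\mathsf d+\mathsf{be}-z|$. Let $\mathcal S_n(\theta,z)$ be the empirical distribution of the singular values of $M(\theta)-z$.

\begin{thm}\label{sing}
For every $z$, the map $\nu\mapsto\mathcal S(\nu,z)$ is continuous on $\mathcal P$, and
$$\sup_{\theta\in\Theta_n}\dist\big(\mathcal S_n(\theta,z),\mathcal S(\nu_\theta,z)\big)\to0\quad\text{in probability.}$$
\end{thm}

\begin{proof}
Replace $d_i$ and $b_i$ by their nearest points in $[-A,A]$. At most $Cn/A^2$ rows change, so the distribution function of the singular values changes by at most $C/A^2$. The same rank inequality holds for $\mathsf d+\mathsf{be}-z$. For $\nu$ supported in $[-A,A]^2$, the even moments of $\mathcal S(\nu,z)$ are polynomials in the moments of $\nu$. This proves continuity and reduces the second claim to $\theta\in[-A,A]^{2n}$.

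Remove the mean and the diagonal of $X$. Truncate and recentre the pairs, and restore their covariance matrix by a linear map close to the identity, which is possible since $|\rho|<1$. For a high truncation level, the law of large numbers shows that w.h.p.\ all $M(\theta)$ change by at most $\varepsilon\sqrt n$ in Frobenius norm. By the Hoffman--Wielandt inequality we may thus assume that the entries $\xi_{jk}$ are bounded.

Elliptic matrices are asymptotically free from bounded non-random diagonal matrices; see \cite{AB}. Hence $\E\mathcal S_n(\theta_n,z)\to\mathcal S(\nu,z)$, with all moments, for non-random $\theta_n$ with $\nu_{\theta_n}\to\nu$. By compactness, the approximation of $\E\mathcal S_n(\theta,z)$ by $\mathcal S(\nu_\theta,z)$ is uniform in $\theta$.

For $t\ge0$, the integral of $(s-t)_+$ against $\mathcal S_n(\theta,z)$ is a convex function of the independent bounded pairs, with Lipschitz constant at most $A/n$. By convex concentration \cite{Ma}, used as in \cite{GZ}, it deviates from its mean by $\varepsilon$ with probability at most $Ce^{-c\varepsilon^2n^2}$. The cube $[-A,A]^{2n}$ has an $\varepsilon$-net in the maximum norm with $e^{O(n)}$ points, and $\|X\|\le C_0$ w.h.p. A union bound makes the concentration uniform in $\theta$. Since these test functions determine weak convergence, the theorem follows.
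\end{proof}

The next estimate follows the approach of Nguyen \cite{Ng} to overcrowding of singular values.

\begin{prop}\label{mid}
Let $\Pi\subset\C\setminus\R$ be compact. W.h.p., for all $\theta\in\Theta_n$, $z\in\Pi$ and $t>0$,
$$N(M(\theta)-z,t)\le Cnt+n^{3/5}.$$
\end{prop}

\begin{proof}
Let $\gamma=\dist(\Pi,\R)$ and $H=M(\theta)-z$, and assume $\|X\|\le C_0$. Since $D$ is real,
\begin{equation}\label{Bu}
\|u^{\mathsf T}H\|\le\tfrac\gamma2\|u\|\quad\Longrightarrow\quad\|Bu\|\ge c_1\|u\|,\qquad c_1=\frac{\gamma}{2C_0}.
\end{equation}
Fix $\theta$, $z$ and an integer $j$ with $n^{3/5}/3\le j\le n/2$. Put $t=c'j/n$ with $c'$ small.

Suppose that $N(H,t)\ge2j$. Choose an $n\times2j$ isometry $U$ with $\|U^{\mathsf T}H\|\le t$. By \eqref{Bu} and Lemma \ref{rows} there is a set $I$ of size $j$ such that $(BU)_I^{\mathsf T}$ has a left inverse of Frobenius norm at most $\sqrt n/c_1$. In particular $b_i\ne0$ on $I$. Let $V$ be an $n\times j$ isometry with $H_{I^c}V=0$, chosen as a measurable function of the rows outside $I$. Put $Y=B_{II}^{-1}H_IV$. Then $U^{\mathsf T}HV=(BU)_I^{\mathsf T}Y$, and so $n\|Y\|_2^2\le(c'j/c_1)^2$.

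For fixed $I$, condition on the rows outside $I$. The rows of $Y$ are then fixed translates of $X_iV$, $i\in I$. Applying Lemma \ref{ball}(a) row by row gives
$$\E\exp\{-n\|Y\|_2^2/2\}\le e^{-cj(j-1)}.$$
For small $c'$ we conclude that
$$\Pr\{N(H,t)\ge2j,\ \|X\|\le C_0\}\le n^je^{-cj^2/2}\le\exp\{-c''n^{6/5}\}.$$
An $n^{-3}$-net of $\Theta_n\times\Pi$ has $e^{O(n\log n)}$ points. Hence w.h.p.\ $N(H,c'j/(2n))<2j$ for all $\theta$, $z$ and $j\ge n^{3/5}/3$. This implies the claim.
\end{proof}

\section{Properties of the Limit Measures}\label{limits}

By \cite{HS}, the measures $\mathcal B_\nu$, $\nu\in\mathcal P$, have uniformly bounded second moments and are characterized by
$$U_\nu(z):=\int\log|z-w|\,\mathcal B_\nu(dw)=\int\log s\ \mathcal S(\nu,z)(ds).$$

\begin{lem}\label{cont}
The map $\nu\mapsto\mathcal B_\nu$ is continuous on $\mathcal P$.
\end{lem}

\begin{proof}
Let $z\notin\R$. Theorem \ref{sing} and Proposition \ref{mid} give $\mathcal S(\nu,z)([0,t])\le Ct$ for all $\nu\in\mathcal P$. The second moments of $\mathcal S(\nu,z)$ are bounded as well. Hence $U_\nu(z)$ is continuous in $\nu$. The potentials are bounded in $L^2_{\rm loc}(\C)$, so $\nu\mapsto U_\nu$ is continuous into $L^1_{\rm loc}(\C)$. Taking Laplacians proves the lemma.
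\end{proof}

\begin{lem}\label{half}
Let $\rho=0$ and $\nu\in\mathcal P$. If $\mathcal B_\nu\{\re w>0\}=0$, then $\int b^2(d^2+\varepsilon^2)^{-1}d\nu\le1$ for every $\varepsilon>0$.
\end{lem}

\begin{proof}
For $\im z>0$ the operator $\mathsf q=\mathsf b(z-\mathsf d)^{-1}$ is bounded. Since $\mathsf e$ is circular, $\mathsf{qe}$ is $R$-diagonal. By \cite{HL} its Brown measure $\mathfrak m$ is rotation invariant, and the outer radius of its support is
$$R(z)=\Big(\int b^2|z-d|^{-2}d\nu\Big)^{1/2}.$$
Multiplicativity of the Fuglede--Kadison determinant gives
$$U_\nu(z)-\int\log|z-d|\,d\nu=\int\log|1-w|\,\mathfrak m(dw)=\int\log^+|w|\,\mathfrak m(dw).$$
This vanishes exactly when $R(z)\le1$, in particular for large $\im z$. By assumption the left side is harmonic in the quadrant $\re z>0$, $\im z>0$. It therefore vanishes throughout the quadrant. Now let $z\to\mathrm i\varepsilon$.
\end{proof}

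\section{The Smallest Singular Values of $M(\theta)-z$}\label{small}

\begin{thm}\label{least}
Let $\mathcal F_n$ satisfy the hypotheses of Theorem \ref{main}. Let $\Pi\subset\C\setminus\R$ be a closed square and $\varepsilon>0$. W.h.p.\ every $\theta\in\mathcal F_n$ admits a point $z\in\Pi$ at which the singular values $s_j$ of $M(\theta)-z$ satisfy
$$\sum_{j:\ s_j\le n^{-2/5}}\log\frac1{s_j}\le\varepsilon n .$$
\end{thm}

\subsection{Approximate eigenvectors}

Write $M(\theta)-z=(D-z)(\mathrm{Id}+QX)$ with $Q=B(D-z)^{-1}$. For $z\in\Pi$ and $\theta\in\Theta_n$ we have $\|Q\|\le C$. By Lemma \ref{inv} there is $\beta\in(0,1)$ with the following property w.h.p.: if fewer than $\beta n$ of the $|b_i|$ reach $2\beta$, then $\|(M(\theta)-z)^{-1}\|\le C$ on $\Pi$. Theorem \ref{least} is trivial for such $\theta$, and we delete them from $\mathcal F_n$. Call $\theta\in\Theta_n$ \emph{active} if
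$$G(\theta)=\{i:|b_i|\ge\beta\}$$
has at least $\beta n$ elements. All points of $\Theta_n$ within distance $\beta$ of $\mathcal F_n$ are now active. Fix $\kappa,q_0$ from Lemma \ref{norms}(c), and put $\kappa'=\kappa/q_0$.

Next take $z_0=\mathrm iR_0\notin\Pi$, with $R_0$ a large constant. At $z_0$ we have $\|Q\|\le2L$. As $\|d\|^2\le Ln$, all but a small proportion of the entries of $Q$ are small. Put $\widetilde M(\theta)=D+BX^{\mathsf T}$. By Lemma \ref{inv}, w.h.p.
\begin{equation}\label{res}
\|(M(\theta)-z_0)^{-1}\|+\|(\widetilde M(\theta)-z_0)^{-1}\|\le C\qquad\text{for all }\theta\in\Theta_n .
\end{equation}

Let $\mathcal E$ be the event on which these statements, Lemma \ref{norms}(a),(c), Proposition \ref{mid} and the approximation in Definition \ref{compl} all hold. On $\mathcal E$ the norms of $B$, $M(\theta)$ and $\widetilde M(\theta)$ are at most $C\sqrt n$. The next three lemmas concern a fixed outcome in $\mathcal E$.

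\begin{lem}\label{indep}
Let $M$ be $M(\theta)$ or $\widetilde M(\theta)$, where $\theta\in\Theta_n$. Let $z_1,\dots,z_k\in\Pi$, $k\le n$, satisfy $\prod_{j'\ne j}|z_j-z_{j'}|\ge1/\Lambda_0$ for all $j$, where $\Lambda_0\ge1$. Put $\Lambda=C^k\Lambda_0$ with a suitable constant $C$. Suppose that $\|(M-z_j)w\|\le\tau\|w\|$ on a subspace $W_j$, and that $\tau\Lambda\le n^{-5}$. Then the sum $W=\sum_jW_j$ is direct, and every $w=\sum_jw_j$ with $w_j\in W_j$ satisfies
\begin{equation}\label{almost}
\max_j\|w_j\|\le\Lambda\|w\|,\qquad\dist(Mw,W)\le n^{-4}\|w\|.
\end{equation}
\end{lem}

\begin{proof}
Put $F=(M-z_0)^{-1}$ and $f_j=(z_j-z_0)^{-1}$. By \eqref{res}, $\|(F-f_j)w_j\|\le C\tau\|w_j\|$. Also $|f_j-f_{j'}|\ge c|z_j-z_{j'}|$. For a suitable constant in $\Lambda$, the Lagrange polynomials
$$P_j=\prod_{j'\ne j}\frac{F-f_{j'}}{f_j-f_{j'}}$$
satisfy $\|P_j\|\le\Lambda/2$ and $\|P_jw_i-\delta_{ij}w_i\|\le\Lambda\tau\|w_i\|$. The second bound follows by replacing $F$ with $f_i$ in one factor at a time. Therefore
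$$\|w_j\|\le\tfrac12\Lambda\|w\|+k\Lambda\tau\max_i\|w_i\|,$$
which gives the first inequality in \eqref{almost}. The second follows from $\|Mw-\sum_jz_jw_j\|\le k\tau\Lambda\|w\|$.
\end{proof}

An almost invariant subspace cannot be concentrated on few coordinates. It is therefore unlikely that a random row takes prescribed values on it. In the following lemma only $\zeta$ is random.

\begin{lem}\label{thin}
Let $\theta$ be active and $M=M(\theta)$. Let $W$ have dimension $R\ge3q_0$ and satisfy the second inequality in \eqref{almost}. Let $0<\omega\le n^{-8}$, and let $\Omega\subset\R^n$ be a Borel set of row vectors such that
$$|(x-x')w|\le\omega\|w\|\qquad(x,x'\in\Omega,\ w\in W).$$
Then every regular vector $\zeta$ satisfies $\Pr\{n^{-1/2}\zeta\in\Omega\}\le(CR/n)^{R/6}$. If its non-exceptional coordinates have densities bounded as in {\rm(D)}, the probability is also at most $\omega^{R/6}$.
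\end{lem}

\begin{proof}
Let $|T|\le\kappa n$. We claim that the restriction $w\mapsto w_{T^c}$ on $W$ has at least $R/3$ singular values above $n^{-2}$. Let $W'\subset W$ be the singular subspace belonging to the remaining values, and put $G=G(\theta)\setminus T$. For $w\in W'$,
$$\|(Mw)_G\|\ge\beta\|X_{GT}w_T\|-Cn^{-3/2}\|w\|.$$
By Lemma \ref{norms}(c), this is at least $\beta\kappa\|w\|/2$ on a subspace $W''\subset W'$ of codimension less than $q_0$. Let $P$ be the orthogonal projection onto $W$. For nonzero $w\in W''$,
$$\|(PMw)_{T^c}\|\ge\tfrac13\beta\kappa\|w\|>n^{-2}\|PMw\|.$$
Thus $PM$ is injective on $W''$, and its image meets $W'$ trivially. Hence $\dim W'-q_0\le R-\dim W'$, and the claim follows.

Let the columns of $U$ be an orthonormal basis of $W$, and put $q=\lceil R/3\rceil$. By the claim and Lemma \ref{rows}, the complement of any $T$ with $|T|\le\kappa n$ contains a set $T'$ of size $q$ such that $\|U^{\mathsf T}v\|\ge n^{-3}\|v\|$ for all $v$ supported on $T'$. Start by excluding the exceptional coordinate of $\zeta$, and choose such sets successively. This gives $\max(1,\lfloor\kappa n/q\rfloor)$ disjoint sets.

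Put $A=(\omega\sqrt n)^{-1}U^{\mathsf T}$. The event $n^{-1/2}\zeta\in\Omega$ forces $A\zeta$ into a fixed ball of radius one. Lemma \ref{ball}(b), with $s=n^{-7/2}\omega^{-1}$, bounds its probability by $(Cq/n)^{q/2}$. With bounded densities it gives $(Cn^{7/2}\omega)^q\le\omega^{q/2}$. Both assertions follow.
\end{proof}

Let $\mathcal G$ be the uniform square grid in $\Pi$ whose cardinality is the least power of $4$ that is at least $n$. Put $\chi=n^{-q_0-3}$. Call $z\in\mathcal G$ \emph{singular for $\theta$} if there is a unit vector $u$ with
$$\|u^{\mathsf T}(M(\theta)-z)\|\le\chi^2$$
such that fewer than $\kappa'n$ coordinates of $Bu$ have modulus at least $n\chi$.

\begin{lem}\label{left}
An active $\theta$ has fewer than $q_0$ singular points.
\end{lem}

\begin{proof}
Suppose that $z_1,\dots,z_{q_0}$ are distinct singular points, with vectors $u_j$. Put $v_j=Bu_j$. By \eqref{Bu}, $\|v_j\|\ge c_1$. The identity
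$$(\widetilde M-z)B=B(M-z)^{\mathsf T}$$
gives $\|(\widetilde M-z_j)v_j\|\le n\chi^2\|v_j\|$. The grid spacing is at least $cn^{-1/2}$, so Lemma \ref{indep} applies with $\Lambda\le n^{q_0}$. The $v_j$ are thus independent, and any $v$ in their span has coefficients at most $Cn^{q_0}\|v\|$.

Let $T$ be the set of coordinates at which some $v_j$ has modulus at least $n\chi$. Then $|T|\le\kappa n$, and for $v$ in the span
$$\|v_{T^c}\|+\|(\widetilde Mv)_{T^c}\|\le n^{-1}\|v\|.$$
With $G=G(\theta)\setminus T$ it follows that $\beta\|(X^{\mathsf T})_{GT}v_T\|\le Cn^{-1/2}\|v_T\|$. The vectors $v_T$ form a space of dimension $q_0$, contrary to Lemma \ref{norms}(c).
\end{proof}

\subsection{Reducing the number of small singular values}

Put $\alpha=\kappa'/16$, and let $\delta>0$ be small. The constants below do not depend on $\delta$. Define
$$m_l=2n^{3/5}(1-\alpha)^l,\qquad\lambda_l=\delta n\,m_l^{-3/2},\qquad t_l=e^{-\lambda_l}.$$
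Let $l_*=O(\log n)$ be the first index with $m_{l_*}<1$. We have
\begin{equation}\label{lam}
(1+\alpha)\lambda_l\le\lambda_{l+1}\le2\lambda_l,\qquad\lambda_l\ge\delta n^{1/10}/3 .
\end{equation}
In particular every fixed power of $n$ is $e^{o(\lambda_l)}$, uniformly in $l$.

For $l<l_*$ put
$$k_l=\big\lfloor c_2\lambda_l/\log(2m_l)\big\rfloor,$$
where $c_2\le1/2$ will be fixed shortly. Then $k_l\to\infty$ uniformly in $l$, and $k_lm_l\le\delta n$. Let $n_l$ be the least power of $4$ that is at least $4k_lm_l/\alpha$. For small $\delta$ we have $n_l\le n$. Partition $\mathcal G$ into translates of the uniform grid with $n_l$ points in $\Pi$, and call them \emph{$l$-grids}.

In an $l$-grid, the $q$th nearest neighbour of a point is at distance at least $c\sqrt{q/n_l}$. By Stirling's formula, Lemma \ref{indep} applies to any set of at most $k_l$ of its points with $\Lambda\le(Cm_l)^{k_l}$. The number of such sets is also at most $(en_l/k_l)^{k_l}\le(Cm_l)^{k_l}$. We fix $c_2$ so small that
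\begin{equation}\label{c2}
(Cm_l)^{k_l}\le e^{\alpha^2\lambda_l/16}.
\end{equation}

We say that $z$ \emph{fails at stage $l$} for $\theta$ if
$$N(M(\theta)-z,t_l)\le m_l\qquad\text{and}\qquad N(M(\theta)-z,t_{l+1})>m_{l+1}.$$

\begin{prop}\label{stage}
Let $\delta$ be sufficiently small and fixed. W.h.p., for all $\theta\in\mathcal F_n$ and $l<l_*$, each $l$-grid contains fewer than $k_l$ non-singular points that fail at stage $l$.
\end{prop}

\begin{proof}
Fix $l$. Write $m,\lambda,k,t$ for $m_l,\lambda_l,k_l,t_l$, and put
$$t'=t_{l+1},\qquad m'=\lfloor m_{l+1}\rfloor+1,\qquad\tau=e^{-\alpha\lambda/2}.$$
Suppose that $\mathcal E$ occurs and that, for some $\theta\in\mathcal F_n$, non-singular points $z_1,\dots,z_k$ of one $l$-grid fail at stage $l$. Then $(1-\alpha)m\le m'\le m$. Steps 1--3 derive consequences for this outcome. Step 4 bounds their probability.

\medskip\noindent
\emph{Step 1. Choice of rows.}
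Take $n\times m'$ isometries $U_j$ with $\|U_j^{\mathsf T}(M(\theta)-z_j)\|\le t'$. Draw $m'$ indices independently and uniformly from $\{1,\dots,n\}$. Call a drawn index $i$ successful for $j$ if $|b_i|\ge2\chi$ and the $i$th row of $U_j$ is at distance at least $\chi$ from the span of the earlier successful rows.

Before each draw, the range of $U_j$ contains a unit vector $u$ vanishing at the earlier successful indices. Since $z_j$ is non-singular, $|b_iu_i|\ge n\chi$ for at least $\kappa'n$ indices. At these indices $|b_i|\ge2\chi$ and $|u_i|\ge\chi$, so each of them would be successful. Thus the number $p_j\le m'$ of successes has mean at least $\kappa'm'$.

Some sequence of draws therefore has $p_j\ge\kappa'm'/2$ for all $j$ in a set $J$ with $|J|\ge\kappa'k/2$. Let $I$ consist of the drawn indices with $|b_i|\ge2\chi$, so that $1\le|I|\le m$. For $j\in J$, the successful rows form a matrix of norm at most one whose singular values have product at least $\chi^{p_j}$. At least $p_j/2$ of them are not less than $\chi^2$. Consequently
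\begin{equation}\label{seen}
(U_j)_I\ \text{ has at least $2\alpha m$ singular values}\ \ge\chi^2\qquad(j\in J).
\end{equation}

\medskip\noindent
\emph{Step 2. Freezing the diagonal.}
Put $\eta=e^{-\lceil3\lambda\rceil}$. Move each point of $\mathcal L(I,\eta)$ measurably to a nearest point of $\Theta_n$. The resulting list contains a point $\theta'=(d',b')$ within $2\eta$ of $\theta$. It is active, and $|b_i'|\ge\chi$ on $I$. By \eqref{lam}, $\|M(\theta')-M(\theta)\|\le t'$. So $H_j=M(\theta')-z_j$ satisfies
\begin{equation}\label{Hj}
N(H_j,t/2)\le m,\qquad N(H_j,2t')\ge m',\qquad\|U_j^{\mathsf T}H_j\|\le2t'.
\end{equation}

Put $t''=\chi^2t/12$, so that $t''\ge t'$. Let $V_j\subset\C^n$ be the right singular subspace of $(H_j)_{I^c}$ for singular values at most $t''$, including the kernel. It is determined by $\theta'$, $z_j$ and the rows of $X$ outside $I$.

Let $j\in J$. For $v\in V_j$ we have $\|(U_j)_I^{\mathsf T}(H_j)_Iv\|\le3t''\|v\|$. By \eqref{seen}, $(U_j)_I^{\mathsf T}$ is bounded below by $\chi^2$ on a subspace of $\C^I$ of codimension at most $|I|-2\alpha m$. If $(H_j)_Iv$ belongs to this subspace, then
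$$\|H_jv\|\le(t''+3t''\chi^{-2})\|v\|\le\tfrac t2\|v\|.$$
The first inequality in \eqref{Hj} now gives $\dim V_j\le m+|I|-2\alpha m$.

A unit vector $w$ with $\|H_jw\|\le2t'$ is within $2t'/t''$ of $V_j$, and $t'/t\le\tau^2$. Projecting an $m'$-dimensional space of such vectors onto $V_j$, we obtain
\begin{equation}\label{Wj}
W_j\subset V_j,\qquad\dim W_j=m',\qquad\|H_jw\|\le\tau\|w\|\quad(w\in W_j).
\end{equation}
Let $Y_j$ be the restriction of $(H_j)_I$ to $V_j$. The number of its singular values above $\tau$ is at most
\begin{equation}\label{rank}
\dim V_j-m'\le|I|-\alpha m .
\end{equation}

\medskip\noindent
\emph{Step 3. Many rows add little volume.}
Let $y_{ij}$, $i\in I$, be the rows of $Y_j$, regarded as functionals on $V_j$. Put
$$\Gamma_{ij}=\tau^2\,\mathrm{Id}+\sum_{i'\in I,\ i'<i}y_{i'j}^*y_{i'j}.$$
The determinant formula for rank-one updates and \eqref{rank} give
$$\prod_{i\in I}\big(1+y_{ij}\Gamma_{ij}^{-1}y_{ij}^*\big)=\det\big(\mathrm{Id}+\tau^{-2}Y_j^*Y_j\big)\le(2n^2)^m\,\tau^{-2(|I|-\alpha m)}.$$
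Call $(i,j)$ \emph{idle} if $y_{ij}\Gamma_{ij}^{-1}y_{ij}^*\le\tau^{\alpha-2}$. For given $j\in J$, let $q\le m$ be the number of pairs that are not idle. Since $2n^2\le\tau^{-\alpha/2}$, we get
$$(2-\alpha)q\le2|I|-\tfrac32\alpha m,\qquad\text{hence}\qquad q\le|I|-\tfrac14\alpha m.$$
The set $S\subset I\times J$ of idle pairs thus has at least $\kappa'\alpha km/8$ elements.

\medskip\noindent
\emph{Step 4. The union bound.}
Fix the following data: the $l$-grid, its subset $\{z_j:j\in J\}$, the set $I$, the position of $\theta'$ in its list, and $S$. By \eqref{c2}, the number of choices is at most
\begin{equation}\label{count}
4n\cdot e^{\lambda}\cdot n^m\cdot e^{h_n}(n/\eta)^{Km}\cdot2^{km}\le e^{h_n+C\lambda m}\le e^{h_n+C\delta n}.
\end{equation}
Condition on the rows outside $I$. This fixes $\theta'$ and the spaces $V_j$. Expose the rows in $I$ in increasing order. Put $S_i=\{j:(i,j)\in S\}$. Let $\Omega_i$ be the set of values of $X_i$ that make $(i,j)$ idle for all $j\in S_i$, and let $\pi_i$ be its conditional probability. Both $\Omega_i$ and $\pi_i$ are determined before $X_i$ is exposed.

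We claim that $\pi_i$ is small at any outcome for which Steps 1--3 produce the fixed data. Take any value in $\Omega_i$, and let $y$ be the corresponding functional on $V_j$, where $j\in S_i$. For $w\in W_j$, the Cauchy--Schwarz inequality and \eqref{Wj} yield
$$|yw|^2\le(y\Gamma_{ij}^{-1}y^*)(w^*\Gamma_{ij}w)\le2\tau^\alpha\|w\|^2 .$$
For two values $x,x'\in\Omega_i$, the numbers $yw$ differ by $b_i'(x-x')w$. Hence
$$|(x-x')w|\le3\chi^{-1}\tau^{\alpha/2}\|w\|\qquad(w\in W_j,\ j\in S_i).$$
By \eqref{c2}, Lemma \ref{indep} applies to $W=\sum_{j\in S_i}W_j$ with $\Lambda\le\tau^{-\alpha/8}$. So $W$ has dimension $R_i=m'|S_i|\le\delta n$ and satisfies \eqref{almost}. For $w\in W$,
$$|(x-x')w|\le3k\Lambda\chi^{-1}\tau^{\alpha/2}\|w\|\le\tau^{\alpha/4}\|w\|.$$
Apply Lemma \ref{thin} to these fixed $W$ and $\Omega_i$, and to the conditional law of $\sqrt nX_i$. It gives
\begin{equation}\label{pi}
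\pi_i\le e^{-gR_i}\qquad\text{whenever }R_i\ge3q_0 ,
\end{equation}
where $g=\frac16\log\frac1{C\delta}$. Under (D) we may instead take $g=\alpha^2\lambda/48$.

The space $W$ may depend on later rows. However, \eqref{pi} is a statement about earlier rows only, and its right side is non-random. By successive conditioning, the probability that \eqref{pi} holds and $X_i\in\Omega_i$ for all $i\in I$ is at most
$$\exp\{-g(m'|S|-3q_0m)\}\le e^{-cgkm^2}\le e^{-c'g\delta n}.$$
Here we used $k\to\infty$ and $km^2\ge c\lambda m^{3/2}=c\delta n$.

Multiply this bound by \eqref{count}. If $h_n=o(n)$, take $\delta$ so small that $c'g\ge C+2$. The product is then at most $e^{-\delta n}$. Under (D) we have $g\ge c\delta n^{1/10}$ by \eqref{lam}, and the same bound holds for $h_n=O(n\log n)$. Summing over $l<l_*$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{least}]
Work on $\mathcal E$ and on the event of Proposition \ref{stage}, and let $\theta\in\mathcal F_n$. By Lemma \ref{left}, the number of points of $\mathcal G$ that are singular or fail at some stage is at most
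$$q_0+|\mathcal G|\sum_{l<l_*}\frac{k_l}{n_l}\le q_0+|\mathcal G|\sum_{l<l_*}\frac{\alpha}{4m_l}\le q_0+\frac{|\mathcal G|}4 .$$
Choose any other $z\in\mathcal G$. Proposition \ref{mid} gives $N(M(\theta)-z,t_0)\le m_0$. By induction, $N(M(\theta)-z,t_l)\le m_l$ for all $l\le l_*$. In particular all singular values exceed $t_{l_*}$, and
$$\sum_{s_j\le t_0}\log\frac1{s_j}\le\sum_{l<l_*}m_l\lambda_{l+1}\le2\delta n\sum_{l<l_*}m_l^{-1/2}\le C\delta n .$$
At most $Cn^{3/5}$ singular values lie in $(t_0,n^{-2/5}]$. They contribute at most $Cn^{3/5}\lambda_0=o(n)$. Since $\delta$ can be taken arbitrarily small, the theorem follows.
\end{proof}

\section{Proof of the Main Theorems}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{sing}, Proposition \ref{mid} and Theorem \ref{least} with all rational points, squares and accuracies. A diagonal argument gives events $E_n$ with $\Pr(E_n)\to1$ on which $\|X\|\le C_0$ and each of these countably many conclusions holds for all large $n$.

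Suppose the theorem is false. Along a subsequence we can then choose outcomes in $E_n$ and points $\theta_n\in\mathcal F_n$ with $\Delta_n(\theta_n)$ bounded away from zero. Let $M_n=M(\theta_n)$ at these outcomes. Since $\|M_n\|_2^2\le Cn$, the second moments of $\mu_{M_n}$ are bounded. Passing to a further subsequence, assume that $\nu_{\theta_n}\to\nu$ and $\mu_{M_n}\to\mu$. By Lemma \ref{cont} we get a contradiction once we show that $\mu=\mathcal B_\nu$. Put
$$u_n(z)=\frac1n\log|\det(M_n-z)|,\qquad u(z)=\int\log|z-w|\,\mu(dw).$$

Singular values are Lipschitz in $z$. Hence Theorem \ref{sing} gives $\mathcal S_n(\theta_n,z_n)\to\mathcal S(\nu,z)$ whenever $z_n\to z$. Truncating the logarithm from below shows that
\begin{equation}\label{usc}
\limsup u_n(z)\le U_\nu(z),\qquad\limsup u_n(z_n)\le u(z).
\end{equation}
Let $\psi\ge0$ be smooth with compact support. Its potential is continuous and grows logarithmically, so $\int\psi u_n\to\int\psi u$. The $u_n$ are locally uniformly bounded above. Fatou's lemma and the first inequality in \eqref{usc} now give $u\le U_\nu$ almost everywhere.

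Fix $z\notin\R$. Using Theorem \ref{least} on slowly shrinking rational squares, we find $z_n\to z$ such that the singular values of $M_n-z_n$ not exceeding $n^{-2/5}$ contribute $o(1)$ to $u_n(z_n)$. Proposition \ref{mid}, applied on a fixed neighbourhood of $z$, then gives
$$\frac1n\sum_{s_j\le t}\log\frac1{s_j}\le o(1)+Ct\log\frac et\qquad(0<t<1)$$
for the singular values of $M_n-z_n$. The logarithm is thus uniformly integrable, and $u_n(z_n)\to U_\nu(z)$. The second inequality in \eqref{usc} yields $u(z)\ge U_\nu(z)$. Therefore $u=U_\nu$ almost everywhere, and $\mu=\mathcal B_\nu$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{may}]
The laws $\nu\in\mathcal P$ with $\int b^2(d^2+\varepsilon^2)^{-1}d\nu\ge1+\varepsilon$ form a compact set, since the integrand is bounded and continuous on $\{|b|\le L(1+|d|)\}$. Let $f(w)=\min((\re w)_+,1)$. By Lemmas \ref{cont} and \ref{half}, $\int f\,d\mathcal B_\nu\ge3c$ on this set for some $c>0$. By Theorem \ref{main}, w.h.p.\ $\int f\,d\mu_{M(\theta)}\ge2c$ for all the $\theta$ in question. Hence $\mu_{M(\theta)}\{\re w>c\}\ge c$.
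\end{proof}

\begin{proof}[Proof of Theorem \ref{lv}]
Put $A=\sigma X$ and assume $\|X\|\le C_0$. At an equilibrium, each $i$ has either $b_i=0$ or $d_i=-x_i$. Thus $\theta(x)\in\Theta_n$ for a suitable $L$ whenever $\|x\|^2=O(n)$. It remains to bound the complexity.

(i) By the Bai--Yin theorem, w.h.p.\ $\langle v,(\mathrm{Id}-A)v\rangle\ge c\|v\|^2$ on $\R^n$. Under this condition the problem
\begin{equation}\label{lcp}
x\ge0,\qquad y=r-x+Ax\le0,\qquad\langle x,y\rangle=0
\end{equation}
has a unique solution for every $r$, and it is the globally stable equilibrium \cite{TA}. If $x,x'$ are the solutions for $r,r'$, then $\langle x-x',y-y'\rangle\ge0$. This gives $\|x-x'\|\le\|r-r'\|/c$. In particular $\|x^*\|\le C\sqrt n$.

The same facts hold for the principal submatrix $A_{I^cI^c}$. The vector $x^*_{I^c}$ solves the corresponding problem \eqref{lcp} with $r$ replaced by $r_{I^c}+A_{I^cI}x_I^*$. Hence $\theta(x^*)$ is a $C$-Lipschitz function of the $2|I|$ numbers $(x_I^*,y_I^*)$, and this function is determined by the rows outside $I$. The image of a grid in a ball of radius $C\sqrt n$ is a list of size at most $(Cn/\eta)^{2|I|}$. The complexity is therefore $(3,0)$, and Theorem \ref{main} applies.

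(ii) Under (D) the off-diagonal entries have a joint density. So $(\mathrm{Id}-A)_{SS}$ is almost surely invertible for all $S$ with $|S|\ge2$. W.h.p.\ this also holds for all singletons, since $\max_i|A_{ii}|\to0$ in probability. An equilibrium with support $S$ solves $(\mathrm{Id}-A)_{SS}x_S=r_S$. The equations indexed by $S\setminus I$ are independent and involve only rows outside $I$. They define an affine subspace of $\R^S$ of dimension $|S\cap I|$, on which $y_{I^c}$ is a known $C$-Lipschitz function of $x$. Discretizing this subspace and $y_I$, for each $S$, gives at most $2^n(Cn/\eta)^{2|I|}$ points. The complexity is $(3,n)$, and Theorem \ref{main} applies again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{net}]
Since $\varphi'$ is bounded, all the pairs $\theta$ lie in $\Theta_n$ for a suitable $L$. Assume $\|X\|\le C_0$.

(i) Given the rows outside $I$, the vector $x^T$ is a $C$-Lipschitz function of $(x_I^1,\dots,x_I^T)$. These vectors have norm $O(\sqrt n)$. The complexity is therefore $(T+1,0)$.

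(ii) Let $\mathcal L(I,\eta)$ consist of $\theta(r)$ and of the points $\theta(v)$, where $v\in r+\eta n^{-2}\mathbb Z^n$ satisfies
$$0<\|v-r\|\le n,\qquad\|\varphi(v)\|_\infty\ge\frac{\|v-r\|}n,\qquad|v_i-r_i-X_i\varphi(v)|\le\eta\quad(i\notin I).$$
Let $x$ be an equilibrium with $\|x\|^2\le Rn$. If $\|x-r\|\le\eta/\sqrt n$, then $\theta(r)$ is within $\eta$ of $\theta(x)$. Otherwise take the lattice point $v$ nearest to $x$. It satisfies the three conditions, because $\|x-r\|\le C_0\sqrt n\|\varphi(x)\|_\infty$. Moreover $\|\theta(v)-\theta(x)\|\le\eta$.

To bound the size of the list, let $Z\le n^3/\eta$ run through $1,2,4,\dots$ At most $(5Z)^n$ lattice points have $Z\le n^2\eta^{-1}\|v-r\|<2Z$. For such a point satisfying the second condition, choose $j$ maximizing $|\varphi(v_j)|$. By (D), each row $i\notin I\cup\{j\}$ satisfies the third condition with conditional probability at most
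$$C\eta\sqrt n/|\varphi(v_j)|\le n^4/Z .$$
The expected size of the list is therefore at most
$$1+\sum_Z(5Z)^n(n^4/Z)^{n-|I|-1}\le n^{5n}(n^3/\eta)^{2|I|}.$$
There are at most $n2^n$ pairs $(I,\eta)$. By Markov's inequality, w.h.p.\ all lists have at most $n^{6n}(n/\eta)^{6|I|}$ points, and we truncate any list that is longer. The complexity is $(6,6n\log n)$, and Theorem \ref{main} completes the proof.
\end{proof}

\section{Appendix}

Part (a) of the next lemma uses the Brascamp--Lieb inequality as in \cite{RV}. Part (b) is an inequality of Hal\'asz type \cite{Ha}.

\begin{lem}\label{ball}
Let $\zeta$ be regular, let $A$ be a complex matrix with $n$ columns, and let $y$ be a fixed vector.

{\rm(a)} If $\|A\|\le1$, then $\E\exp\{-\|A\zeta-y\|^2/2\}\le\exp\{-c(\|A\|_2^2-1)\}$.

{\rm(b)} Let $T_1,\dots,T_N$ be disjoint sets, each consisting of $q\ge1$ non-exceptional coordinates. Suppose that $\|Av\|\ge s\|v\|$ for all real $v$ supported on any one $T_l$, where $s\ge1$. Then $\Pr\{\|A\zeta-y\|\le1\}\le(C/\sqrt N)^q$. If these coordinates have bounded densities, the probability is also at most $(C/s)^q$.
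\end{lem}

\begin{proof}
Separate real and imaginary parts, so that $A$ is real with columns $a_j$. Let $g$ be a standard Gaussian vector and $g_0$ a standard Gaussian variable. Let $f_j$ be the modulus of the characteristic function of $\zeta_j$. The Fourier representation of the Gaussian gives
\begin{equation}\label{four}
\E\exp\{-\|A\zeta-y\|^2/2\}\le\E\prod_jf_j(\langle g,a_j\rangle).
\end{equation}
Let $j$ be non-exceptional, and let $Z$ be the difference of two independent copies of $\zeta_j$. Then $\Pr\{|Z|>p\}\ge p$ and $f_j(t)^2=\E\cos tZ$. By Jensen's inequality, for $u>0$,
\begin{equation}\label{char}
f_j(t)^u\le e^{-u(1-f_j(t)^2)/2}\le\E\big[e^{-up(1-\cos tZ)/2}\,\big|\,|Z|>p\big].
\end{equation}

(a) Put $c_j=\|a_j\|^2\le1$ and omit the zero columns. Since $\sum_ja_ja_j^{\mathsf T}\le\mathrm{Id}$, the geometric Brascamp--Lieb inequality \cite{Ba}, in its Gaussian form, bounds \eqref{four} by
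$$\prod_j\Big(\E f_j(\sqrt{c_j}\,g_0)^{1/c_j}\Big)^{c_j}.$$
For fixed $|Z|>p$, we have $1-\cos(\sqrt{c_j}Zg_0)\ge c\min(c_jZ^2,1)\ge cp^2c_j$ with probability at least $c$. By \eqref{char}, each non-exceptional expectation in the product is at most $e^{-c'}$. This proves (a).

(b) H\"older's inequality bounds \eqref{four} by
$$\prod_{l=1}^N\Big(\E\prod_{j\in T_l}f_j(\langle g,a_j\rangle)^N\Big)^{1/N}.$$
The vector $(\langle g,a_j\rangle)_{j\in T_l}$ has covariance at least the identity. It is thus the sum of a standard Gaussian vector and an independent one. For $|Z|>p$ and $x\in\R$, the variable $Z(x+g_0)$ modulo $2\pi$ has density at most $C$. Hence \eqref{char} gives $\E f_j(x+g_0)^N\le C/\sqrt N$, and the first bound follows. For the second, condition on the coordinates outside $T_1$. The admissible values of $\zeta_{T_1}$ then lie in a cube of side $2/s$.
\end{proof}

The last lemma is a form of volume sampling; see \cite{AvB}.

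\begin{lem}\label{rows}
Let $U$ have $n$ rows and at least $q$ singular values not less than $s>0$. For $1\le j\le q$ there is a set $I$ of $j$ rows such that
$$\Tr(U_IU_I^*)^{-1}\le\frac{nj}{s^2(q-j+1)}.$$
In particular $U_I^{\mathsf T}$ has a left inverse of Frobenius norm at most $\sqrt n/s$ if $q=2j$, and at most $n/s$ if $q=j$.
\end{lem}

\begin{proof}
We have $UU^*\ge s^2P$ for an orthogonal projection $P$ of rank $q$. The principal minors of $P$ of order $j$ sum to $\binom qj$. For invertible $P_{II}$,
$$\det P_{II}\cdot\Tr P_{II}^{-1}=\sum_{i\in I}\det P_{I\setminus i,I\setminus i}.$$
The sum of these quantities over $|I|=j$ is at most $n\binom q{j-1}$. Hence some $I$ has $\Tr P_{II}^{-1}\le n\binom q{j-1}/\binom qj=nj/(q-j+1)$.
\end{proof}

\end{document}
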